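\documentclass[11pt, reqno, oneside]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{geometry}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{lemma}[equation]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{example}[equation]{Example}
\newtheorem{remark}[equation]{Remark}

\newcommand{\R}{{\mathbb R}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\Om}{\Omega}
\newcommand{\eps}{\varepsilon}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\BV}{\mathrm{BV}}
\newcommand{\Hh}{\widehat{\mathcal H}}
\newcommand{\Hc}{\mathcal H^1_\infty}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\lip}{lip}

\begin{document}
\title[Optimal integrability of the linear dilatation]{Optimal integrability of the linear dilatation\\
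and Sobolev mappings in non-doubling metric spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a mapping between metric measure spaces whose lower linear dilatation $h_f$ is finite outside a small set has a $p$-weak upper gradient comparable to $(Rh_f^{Q-1}J_f)^{1/Q}$, for every $1\le p\le Q$. Here $Q>1$ is a pointwise dimension and $R$ is a ratio of densities. No doubling condition is placed on the metrics or on the measures. Earlier results in metric spaces need such a condition and have $h_f^{Q}$ in place of $h_f^{Q-1}$. In Ahlfors $Q$-regular spaces it follows that $h_f\in L^{1}_{\loc}$ suffices for $f\in N^{1,1}_{\loc}$, and that $h_f\in L^{p(Q-1)/(Q-p)}_{\loc}$ suffices for $f\in N^{1,p}_{\loc}$. We show that this exponent is optimal for all $Q$ and $p$.
\end{abstract}

\maketitle

\section{Introduction}

Let $f$ be a mapping from a metric space $(X,d)$ to a metric space $(Y,d_Y)$. Its distortion at a point $x$ and a scale $r>0$ is measured by the quotient $H_f(x,r):=L_f(x,r)/l_f(x,r)$, where
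\[
L_f(x,r):=\sup_{d(y,x)\le r}d_Y(f(y),f(x)),\qquad
l_f(x,r):=\inf_{d(y,x)\ge r}d_Y(f(y),f(x)).
\]
We set $H_f(x,r):=\infty$ when $l_f(x,r)=0$. The upper and lower \emph{linear dilatations} are
\[
H_f(x):=\limsup_{r\to 0}H_f(x,r)\quad\textrm{and}\quad h_f(x):=\liminf_{r\to 0}H_f(x,r),
\]
and homeomorphisms with bounded $H_f$ are called (metric) quasiconformal.

It goes back to Gehring \cite{Ge} that in $\R^n$, $n\ge2$, a bound on $H_f$ forces Sobolev regularity. Heinonen--Koskela \cite{HK} replaced $H_f$ by $h_f$, and Kallunki--Koskela \cite{KaKo} allowed at the same time an exceptional set of $\sigma$-finite $\mathcal H^{n-1}$-measure. Koskela--Rogovin \cite{KoRo} showed that a homeomorphism is in $W^{1,1}_{\loc}$ as soon as the upper dilatation $H_f$ is finite outside such a set and locally integrable. By a planar example of Kallunki--Martio \cite{KaMa}, the exponent $1$ cannot be lowered.

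In metric measure spaces the known conditions are more restrictive. Balogh--Koskela--Rogovin \cite{BKR} treated homeomorphisms between locally Ahlfors $Q$-regular spaces with $h_f\in L^\infty$. Williams \cite[Corollary 1.3]{Wi} proved that $f\in N^{1,p}_{\loc}$, $1\le p\le Q$, if $h_f$ is finite outside a set of $\sigma$-finite $\mathcal H^{Q-p}$-measure and
\begin{equation}\label{eq:old exponent}
h_f\in L_{\loc}^{pQ/(Q-p)}.
\end{equation}
Lahti--Zhou replaced Ahlfors regularity by pointwise density bounds, first for $p=1$ in \cite{LZ1} and then for $1\le p\le Q$ in \cite{LZ2}. Both papers keep a doubling hypothesis, and their integrability conditions reduce to \eqref{eq:old exponent} in regular spaces. The same exponent governs the variant for generalized distortion numbers in Lahti \cite{La}.

We remove the doubling hypotheses and find the optimal exponent. In our main theorem, $X$ and $Y$ carry Borel regular outer measures $\mu$ and $\nu$ that are finite on balls.

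\begin{theorem}\label{thm:intro}
Let $1\le p<\infty$, let $\Om\subset X$ be open, bounded and separable, and let $f\colon\Om\to Y$ be continuous with $\nu(f(\Om))<\infty$. Suppose that a set $E\subset \Om$ has the following two properties.
\begin{itemize}
\item[(1)] At every $x\in\Om\setminus E$ we have $h_f(x)<\infty$, and there is a number $Q(x)>1$ with $Q(x)\ge p$ such that
\begin{equation}\label{eq:densities}
\limsup_{r\to 0}\frac{\mu(B(x,r))}{r^{Q(x)}}<\infty
\quad\textrm{and}\quad
\liminf_{r\to 0}\frac{\nu(B(f(x),r))}{r^{Q(x)}}>0.
\end{equation}
We write $R(x)\in[0,\infty)$ for the first of these limits divided by the second.
\item[(2)] After removal of a countable set, $E$ is $\sigma$-finite for the codimension $p$ Hausdorff measure $\Hh^p$.
\end{itemize}
Then every Borel function $g\colon\Om\to[0,\infty]$ satisfying
\begin{equation}\label{eq:gradient bound}
g\ge 40\big(R\,h_f^{Q-1}J_f\big)^{1/Q}
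\end{equation}
$\mu$-a.e.\ in $\Om\setminus E$ is a $p$-weak upper gradient of $f$. In particular, $f\in D^p(\Om;Y)$ if also
\begin{itemize}
\item[(3)] $\displaystyle \frac{Q-p}{Q}\big(R\,h_f^{Q-1}\big)^{p/(Q-p)}\in L^1(\{Q>p\})$ \ and \ $R\,h_f^{Q-1}\in L^\infty(\{Q=p\})$.
\end{itemize}
\end{theorem}

Here $J_f$ is the Jacobian, whose integral is at most $\nu(f(\Om))$, and $D^p(\Om;Y)$ is the class of mappings with an upper gradient in $L^p(\Om)$. Precise definitions are given in Sections \ref{sec:notation} and \ref{sec:exceptional}. The next three remarks compare the hypotheses with those of \cite{LZ1,LZ2}.

\begin{remark}
The main theorem of \cite{LZ1} assumes, besides \eqref{eq:densities}, that the spaces are complete, that $\Om$ is metric doubling, and that $\mu$ is asymptotically doubling in $\Om\setminus E$. In \cite{LZ2}, $f$ is a homeomorphism onto an open set, $\inf Q>1$, and $\mu$ is majorized by a doubling measure that obeys the first bound in \eqref{eq:densities}. We need none of this. The condition $h_f<\infty$ in $\Om\setminus E$ is stated in \cite[Theorem 4.1]{LZ1} and is to be understood in the main theorem of that paper as well. It cannot be dropped, as is shown by $(x_1,x_2)\mapsto(x_1+c(x_1),x_2)$ with $c$ the Cantor function.
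\end{remark}

\begin{remark}
For $p=1$, Condition (2) is the one in \cite{LZ1}. For $p>1$ it is implied by the corresponding Hausdorff measure condition in \cite{LZ2}. The codimension $p$ cannot be lowered in general, by examples of Koskela--Wildrick \cite{KW} and Esmayli--Koskela--Nguyen \cite{EKN}; see Remark \ref{rem:E}.
\end{remark}

\begin{remark}
The integrability conditions of \cite{LZ1,LZ2} involve $Rh_f^{Q}$, where we have $Rh_f^{Q-1}$. Thus for $p=1$ we ask for the integrability of
\[
\frac{Q-1}{Q}R^{1/(Q-1)}\,h_f
\qquad\textrm{instead of}\qquad
\frac{Q-1}{Q}R^{1/(Q-1)}\max\{h_f,1\}^{Q/(Q-1)}.
\]
The endpoint condition $R^{1/Q}h_f\in L^\infty$ of \cite{LZ2}, where $h_f\ge 1$, is also covered, since it lets us take $g=C(1+J_f)^{1/p}$ in \eqref{eq:gradient bound}. We have not tried to optimize the constant $40$.
\end{remark}

The proof has two parts, as in Williams \cite{Wi}: Lusin's condition $N$ on almost every curve, and a pointwise bound for the speed of $f$ along curves. For the first part we use a covering lemma with a stopping rule. A ball is selected only if the function built from the earlier balls is still small on it, and the balls that are passed over are then controlled by a maximal function. This takes the place of the doubling hypotheses and of the equi-integrability argument in \cite{LZ1}.

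The second part yields the new exponent. The power $h_f^Q$ comes from inscribing a ball of radius $L_f(x,r)/h_f(x)$ in $f(B(x,r))$. We look at the preimage of this ball. A curve along which $f$ moves at a speed comparable to $L_f(x,r)/r$ spends a time of order only $r/h_f(x)$ in it. We deduce that the preimage can fill only a fraction of order $1/h_f(x)$ of $B(x,r)$, and this is the factor that we gain. No differentiable structure or foliation by curves is available, so the deduction is made by a weak compactness argument.

To state the result in regular spaces, we write
\[
p_Q:=\frac{p(Q-1)}{Q-p}\quad\textrm{for }1\le p<Q,\qquad p_Q:=\infty\quad\textrm{for }p=Q.
\]
Note that $p_Q=1$ when $p=1$.

\begin{corollary}\label{cor:Ahlfors}
Let $X$ and $Y$ be locally Ahlfors $Q$-regular, $Q>1$, and let $1\le p\le Q$. Suppose that $f\colon X\to Y$ is continuous, that $h_f<\infty$ outside a set $E$ of $\sigma$-finite $\mathcal H^{Q-p}$-measure, and that $h_f\in L^{p_Q}_{\loc}(X)$. Then $f\in N^{1,p}_{\loc}(X;Y)$.

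If $X$ is an open subset of $Y=\R^n$, then $f\in W^{1,p}_{\loc}(X;\R^n)$ even when $E$ only has $\sigma$-finite $\mathcal H^{n-1}$-measure.
\end{corollary}

So the theorem of Koskela--Rogovin holds in every Ahlfors regular space of dimension $Q>1$, and it holds for the lower dilatation. To our knowledge, the corollary is new for $p<Q$ even with $H_f$ in place of $h_f$, and its version with $h_f$ has not been recorded in $\R^n$. No weaker integrability condition is sufficient, even for $H_f$.

\begin{theorem}\label{thm:sharp}
Let $Q>1$, let $1\le p\le Q$, and let $\Phi\colon[0,\infty)\to[0,\infty)$ be nondecreasing. If $p<Q$, assume that $\Phi(t)/t^{p_Q}\to0$ as $t\to\infty$. Then there is a homeomorphism $f\colon X\to Y$ between compact Ahlfors $Q$-regular spaces such that $H_f<\infty$ outside a single point and
\[
\int_X\Phi(H_f)\,d\mu<\infty,\qquad\textrm{but}\qquad f\notin N^{1,p}_{\loc}(X;Y).
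\]
If $Q=n$ is an integer and $p<n$, there is also such a homeomorphism of the unit ball of $\R^n$ onto itself.
\end{theorem}

Lahti--Zhou \cite{LZ1} observed that one can detect more Sobolev mappings of the plane by placing a weight on the target. With the power $Q-1$, this method detects all of them.

\begin{corollary}\label{cor:plane}
Let $f\colon\Om\to\Om'$ be a homeomorphism between bounded open subsets of $\R^2$, with $h_f<\infty$ outside a set of $\sigma$-finite $\mathcal H^1$-measure. Let $1\le p\le 2$. Then $f\in W^{1,p}(\Om;\R^2)$ if and only if there is an integrable lower semicontinuous function $w\colon\Om'\to[1,\infty]$ such that
\[
\frac{h_f}{w\circ f}\in L^{p/(2-p)}(\Om).
\]
\end{corollary}

Section \ref{sec:notation} fixes the notation, and Section \ref{sec:covering} contains the covering lemmas. In Section \ref{sec:main} we prove a general form of the main theorem, with no assumption on the exceptional set. That set is dealt with in Section \ref{sec:exceptional}. Section \ref{sec:examples} contains the proofs of the corollaries and the examples that establish Theorem \ref{thm:sharp}.

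\section{Notation and definitions}\label{sec:notation}

Balls are open and come with a specified center and radius, and $\lambda B(x,r):=B(x,\lambda r)$. We say that $X$ is Ahlfors $Q$-regular if $C^{-1}r^Q\le\mu(B(x,r))\le Cr^Q$ for all $x\in X$ and $0<r<\diam X$. It is locally Ahlfors $Q$-regular if every point has a neighborhood in which these bounds hold for all small radii.

We often use the $5$-covering lemma: any family of balls with bounded radii has a pairwise disjoint subfamily whose $5$-fold dilates cover the union of the family. The subfamily is countable when the centers lie in a separable set. Here countable includes finite.

The Lebesgue outer measure of $T\subset\R$ is $|T|$. For a subset $S$ of a metric space, $\Hc(S)$ is the infimum of $\sum_i\diam S_i$ over countable covers of $S$. This content has the same null sets as $\mathcal H^1$, and $|\psi(S)|\le\Hc(S)$ for every real-valued $1$-Lipschitz function $\psi$.

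When we say that a nonnegative function on a subset of $\Om$ belongs to $L^q$, we mean that it has a Borel majorant in $L^q(\Om)$. In this way the measurability of $Q$, $R$ and $h_f$ plays no role.

All curves $\gamma\colon[0,\ell_\gamma]\to\Om$ are rectifiable and parametrized by arc length, and we also write $\gamma$ for the image. The $p$-modulus $\Mod_p(\Gamma)$ of a curve family is the infimum of $\int_\Om\rho^p\,d\mu$ over Borel functions $\rho\ge0$ with $\int_\gamma\rho\,ds\ge1$ for all $\gamma\in\Gamma$. It is countably subadditive. The phrase ``for $p$-a.e.\ curve'' means outside a family of zero $p$-modulus.

\begin{definition}
A Borel function $g\colon\Om\to[0,\infty]$ is an \emph{upper gradient} of $f\colon\Om\to Y$ if
\[
d_Y(f(\gamma(0)),f(\gamma(\ell_\gamma)))\le\int_\gamma g\,ds
\]
for all curves $\gamma$ in $\Om$, and a \emph{$p$-weak upper gradient} if this holds for $p$-a.e.\ curve. We write $f\in D^p(\Om;Y)$ if $f$ has an upper gradient in $L^p(\Om)$. A continuous mapping is in $N^{1,p}_{\loc}$ if it is in $D^p$ in some neighborhood of each point.
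\end{definition}

We need the following two standard lemmas; see \cite[Sections 2.3 and 5.2]{HKST}. The first is Mazur's lemma combined with reflexivity, and the second is due to Fuglede.

\begin{lemma}\label{lem:Mazur}
Let $\{g_i\}$ be bounded in $L^q(\Om)$, $1<q<\infty$. Then there are finite convex combinations $\widehat g_i$ of $\{g_j\}_{j\ge i}$ that converge in $L^q(\Om)$ and $\mu$-a.e.
\end{lemma}

\begin{lemma}\label{lem:Fuglede}
Let $1\le p<\infty$. We have $\Mod_p(\Gamma)=0$ if and only if some nonnegative Borel function in $L^p(\Om)$ has infinite integral over every curve of $\Gamma$. If Borel functions $g_i$ converge in $L^p(\Om)$ to a Borel function $g$, then along a subsequence $\int_\gamma|g_i-g|\,ds\to0$ for $p$-a.e.\ curve $\gamma$.
\end{lemma}

In particular, a mapping with a $p$-weak upper gradient in $L^p(\Om)$ is in $D^p(\Om;Y)$. Also, if $\mu(N)=0$, then $|\gamma^{-1}(N)|=0$ for $p$-a.e.\ curve.

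\medskip
\emph{In the rest of this section and in Sections \ref{sec:covering}--\ref{sec:exceptional}, $\Om\subset X$ is open, bounded and separable and has more than one point, and $f\colon\Om\to Y$ is continuous with $\nu(f(\Om))<\infty$. We fix an open set $W\supset f(\Om)$ with $\nu(W)<\infty$.}
\medskip

Such a set $W$ exists because $\nu$ is Borel regular and finite on balls. In the definitions of $L_f$ and $l_f$, the point $y$ ranges over $\Om$. Note that
\begin{equation}\label{eq:preimage}
f^{-1}(B(f(x),s))\subset B(x,r)\quad\textrm{whenever }s\le l_f(x,r).
\end{equation}
We put $\lip f(x):=\liminf_{r\to0}L_f(x,r)/r$.

Let $f_*\mu(S):=\mu(f^{-1}(S))$ for Borel sets $S\subset Y$, and take the Lebesgue decomposition $d\nu=j\,df_*\mu+d\nu^s$, where $j\colon Y\to[0,\infty)$ is Borel. The \emph{Jacobian} of $f$ is $J_f:=j\circ f$. If $f$ is a homeomorphism onto an open set, this is the usual density of the absolutely continuous part of the measure $A\mapsto\nu(f(A))$. Integrating $j$ over a Borel hull of $f(\Om)$ gives
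\begin{equation}\label{eq:Jacobian}
\int_\Om J_f\,d\mu\le\nu(f(\Om)).
\end{equation}

Given a curve $\gamma$, a point $t\in[0,\ell_\gamma]$ and $0<r\le\ell_\gamma$, we let $I(t,r):=(t-r,t+r)\cap[0,\ell_\gamma]$. Then
\begin{equation}\label{eq:interval}
|I(t,r)|\ge r\quad\textrm{and}\quad\gamma(I(t,r))\subset B(\gamma(t),r).
\end{equation}

Finally we need pieces of curves along which $f$ expands. Curve fragments, and null sets that carry prescribed families of them, are central in the work of Bate \cite{Ba} and Bate--Eriksson-Bique--Soultanis \cite{BES}. We borrow this point of view but do not use their results.

\begin{definition}
Let $a>0$. An \emph{$a$-fragment} is a $1$-Lipschitz mapping $\gamma\colon C\to\Om$, defined on a bounded Borel set $C\subset\R$, such that
\[
d_Y(f(\gamma(t)),f(\gamma(t')))\ge a|t-t'|\quad\textrm{for all }t,t'\in C.
\]
A set $P\subset\Om$ is \emph{$a$-negligible} if $|\gamma^{-1}(P)|=0$ for every $a$-fragment $\gamma$.
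\end{definition}

Subsets and countable unions of $a$-negligible sets are $a$-negligible. If $t\in C$ is a density point of $C$, then $\lip f(\gamma(t))\ge a$. Hence
\begin{equation}\label{eq:lip negligible}
\{\lip f<a\}\ \textrm{ is $a$-negligible.}
\end{equation}

\section{Covering lemmas}\label{sec:covering}

We begin with an elementary lemma on the line.

\begin{lemma}\label{lem:intervals}
Let $u\colon[0,\ell]\to Y$, and let $\rho\colon[0,\ell]\to[0,\infty]$ be Borel. Let $U$ be the union of a family of relatively open intervals $I\subset[0,\ell]$, each satisfying $\diam u(I)\le\int_I\rho\,dt$. Then $\Hc(u(U))\le2\int_U\rho\,dt$.
\end{lemma}
\begin{proof}
Let $t<t'$ lie in a component $V$ of $U$, and take a minimal finite cover of $[t,t']$ by intervals of the family. These intervals lie in $V$ and have connected union, and no point belongs to three of them. Hence $d_Y(u(t),u(t'))\le2\int_V\rho\,dt$. So $\diam u(V)\le2\int_V\rho\,dt$, and we sum over the components.
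\end{proof}

The next lemma replaces the doubling hypotheses. The idea of selecting centers outside the earlier balls, so as to obtain disjoint balls in the target, comes from \cite[Lemmas 2.2 and 2.3]{BKR} and \cite[Lemmas 3.1 and 3.2]{LZ1}. We add the stopping rule \eqref{eq:stopping}. The maximal operator in the proof is of the kind used by Nazarov--Treil--Volberg \cite{NTV}.

\begin{lemma}\label{lem:stopping}
Let $1<q<\infty$, $K>0$, $0<\delta\le1$ and $A\subset\Om$. Suppose that for each $x\in A$ we are given $0<r_x\le\delta$ and $0<s_x\le\min\{1,l_f(x,r_x)\}$. Write $B_x:=B(x,r_x)$ and $\lambda_x:=L_f(x,r_x)/r_x$. Assume that $\lambda_x<\infty$, $10B_x\subset\Om$, $B(f(x),s_x)\subset W$, and
\begin{equation}\label{eq:cost}
\lambda_x^q\,\mu(10B_x)\le K\nu(B(f(x),s_x/3)).
\end{equation}
Then there is a Borel function $\rho\ge0$ with $\int_\Om\rho^q\,d\mu\le C_qK\nu(W)$, where $C_q$ depends only on $q$, such that
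\[
\Hc(f(\gamma\cap A))\le\int_\gamma\rho\,ds\quad\textrm{for every curve $\gamma$ with }\ell_\gamma\ge\delta.
\]
\end{lemma}
\begin{proof}
Choose a well-ordering $\prec$ of $A$ along which the pair of nonnegative integers
\[
\big(\lfloor-\log_2r_x\rfloor,\lfloor-\log_2s_x\rfloor\big)
\]
is lexicographically nondecreasing. Thus if $y\prec x$, then
\begin{equation}\label{eq:order}
\textrm{either}\quad r_x<r_y,\qquad\textrm{or}\quad r_x<2r_y\ \textrm{ and }\ s_x<2s_y.
\end{equation}
By transfinite recursion we sort the points of $A$ into three classes. Given $x$, let $\sigma_x:=\sum\lambda_y\chi_{2B_y}$, where the sum runs over the selected points $y\prec x$. We call $x$ \emph{covered} if $x\in B_y$ for some selected $y\prec x$. If $x$ is not covered, we call it \emph{selected} when
\begin{equation}\label{eq:stopping}
\int_{2B_x}\sigma_x^{q-1}\,d\mu\le\lambda_x^{q-1}\mu(10B_x),
\end{equation}
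and \emph{skipped} otherwise.

Let $y\prec x$ both be selected. Then $d(x,y)\ge r_y>(r_x+r_y)/3$. So the balls $\frac13B_x$ with $x$ selected are disjoint. Hence at every stage only countably many points have been selected, and $\sigma_x$ is a Borel function. Moreover, $d_Y(f(x),f(y))\ge l_f(y,r_y)\ge s_y$. If $r_x<r_y$, then also $d_Y(f(x),f(y))\ge l_f(x,r_x)\ge s_x$. In both cases of \eqref{eq:order} we get $d_Y(f(x),f(y))>(s_x+s_y)/3$. Thus the balls $B(f(x),s_x/3)$ with $x$ selected are disjoint, and \eqref{eq:cost} gives
\begin{equation}\label{eq:total cost}
\sum_{x\textrm{ selected}}\lambda_x^q\,\mu(10B_x)\le K\nu(W).
\end{equation}

Let $\sigma:=\sum_{x\textrm{ selected}}\lambda_x\chi_{2B_x}$. For $b,c\ge0$ we have $(b+c)^q-b^q\le q2^{q-1}(cb^{q-1}+c^q)$. Take finitely many selected points, add their terms one at a time in the order $\prec$, and apply this inequality at each step. Letting the finite set increase, we obtain
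\[
\sigma^q\le q2^{q-1}\sum_{x\textrm{ selected}}\big(\lambda_x\sigma_x^{q-1}+\lambda_x^q\big)\chi_{2B_x}.
\]
By \eqref{eq:stopping} and \eqref{eq:total cost},
\[
\int_\Om\sigma^q\,d\mu\le q2^qK\nu(W).
\]

For a Borel function $\phi$ on $\Om$, define
\[
\mathcal M\phi(z):=\sup\left\{\frac{1}{\mu(10B_x)}\int_{2B_x}|\phi|\,d\mu\colon\ x\in A,\ z\in2B_x,\ \mu(10B_x)>0\right\},
\]
with $\sup\emptyset:=0$. This function is lower semicontinuous. The $5$-covering lemma gives $\mu(\{\mathcal M\phi>t\})\le\Vert\phi\Vert_{L^1}/t$, and clearly $\Vert\mathcal M\phi\Vert_{L^\infty}\le\Vert\phi\Vert_{L^\infty}$. By the Marcinkiewicz interpolation theorem, $\mathcal M$ is bounded on $L^{q/(q-1)}(\Om)$, with a bound depending only on $q$. So the function $\tau:=(\mathcal M(\sigma^{q-1}))^{1/(q-1)}$ satisfies $\int_\Om\tau^q\,d\mu\le C\int_\Om\sigma^q\,d\mu$ with $C=C(q)$. If $x$ is skipped, then \eqref{eq:stopping} fails, whence $\mu(10B_x)>0$ and
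\begin{equation}\label{eq:skipped}
\tau\ge\lambda_x\quad\textrm{in }2B_x.
\end{equation}

Now let $\ell_\gamma\ge\delta$. If $\gamma$ meets $B_x$ and $x$ is selected, then by \eqref{eq:interval},
\[
\diam f(B_x)\le2\lambda_xr_x\le2\int_\gamma\lambda_x\chi_{2B_x}\,ds.
\]
Therefore the selected and covered points of $\gamma$ have an image of content at most $2\int_\gamma\sigma\,ds$. If $x=\gamma(t)$ is skipped, then for $I=I(t,r_x)$ we get from \eqref{eq:interval} and \eqref{eq:skipped} that
\[
\diam f(\gamma(I))\le2\lambda_xr_x\le2\int_I\tau\circ\gamma\,dt.
\]
By Lemma \ref{lem:intervals}, the skipped points of $\gamma$ have an image of content at most $4\int_\gamma\tau\,ds$. We take $\rho:=2\sigma+4\tau$.
\end{proof}

The Lebesgue differentiation theorem may fail in our setting, but the following one-sided substitute holds.

\begin{lemma}\label{lem:differentiation}
For $\mu$-a.e.\ $x\in\Om$ the following is true. If $M>J_f(x)$ and $\eps>0$, then for all sufficiently small $r,s>0$ with $2s\le l_f(x,r)$ we have
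\begin{equation}\label{eq:differentiation}
\nu(B(f(x),s))\le M\mu\big(f^{-1}(B(f(x),s))\big)+\eps\mu(B(x,5r)).
\end{equation}
\end{lemma}
\begin{proof}
Choose a Borel set $Y_1\subset W$ with $f_*\mu(Y\setminus Y_1)=0=\nu^s(Y_1)$. It is enough to consider fixed positive rational $M$ and $\eps$. Put $S:=Y_1\cap\{j\le M\}$, and let $N$ be the set of $x\in f^{-1}(S)$ for which \eqref{eq:differentiation} fails for arbitrarily small $r,s$ with $2s\le l_f(x,r)$. We have to show that $\mu(N)=0$.

Let $V$ be open with $S\subset V\subset W$. For each $x\in N$ choose such a pair $r_x,s_x$ with $r_x\le1$, $B(x,r_x)\subset\Om$ and $B(f(x),s_x)\subset V$. Since $\nu\le Mf_*\mu$ on Borel subsets of $S$, we have
\[
\eps\mu(B(x,5r_x))\le\nu(B(f(x),s_x)\setminus S).
\]
Select disjoint balls $B(x_i,r_i)$, where $r_i=r_{x_i}$ and $s_i=s_{x_i}$, whose $5$-fold dilates cover $N$. For $i\ne k$,
\[
d_Y(f(x_i),f(x_k))\ge\max\{l_f(x_i,r_i),l_f(x_k,r_k)\}\ge s_i+s_k.
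\]
So the balls $B(f(x_i),s_i)$ are disjoint, and $\eps\mu(N)\le\nu(V\setminus S)$. The right-hand side can be made arbitrarily small by the choice of $V$.
\end{proof}

The last lemma is the source of the improved exponent. Given $a,\eta>0$, we call a ball $B=B(x,r)\subset\Om$ \emph{$(a,\eta)$-heavy} if it contains a Borel set $D$ with
\begin{equation}\label{eq:heavy}
\diam f(D)\le a\eta r\quad\textrm{and}\quad\mu(D)\ge2\eta\,\mu(10B).
\end{equation}
Let $F(a,\eta)$ be the set of points that lie in $(a,\eta)$-heavy balls of arbitrarily small radius. It is a $G_\delta$-set.

\begin{lemma}\label{lem:heavy}
The set $F(a,\eta)$ is the union of an $a$-negligible set and a $\mu$-null set.
\end{lemma}
\begin{proof}
Since $\mu(\Om)<\infty$, there is an $a$-negligible Borel subset $P$ of $F(a,\eta)$ of largest possible measure. Suppose that $S:=F(a,\eta)\setminus P$ has positive measure.

Fix $k\in\N$ and an open set $U$ with $S\subset U\subset\Om$ and $\mu(U\setminus S)<1/k$. Each point of $S$ lies in a heavy ball $B$ of radius less than $1/k$ with $2B\subset U$. By the $5$-covering lemma there are countably many such balls $B_i=B(x_i,r_i)$ for which the $2B_i$ are disjoint and the $10B_i$ cover $S$. Let $D_i\subset B_i$ be as in \eqref{eq:heavy}, and put
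\[
\phi_k:=\sum_i(\chi_{D_i}-\eta\chi_{2B_i}).
\]
Then $-\eta\le\phi_k\le1$, the function $\phi_k$ vanishes outside $U$, and
\begin{equation}\label{eq:positive mean}
\int_S\phi_k\,d\mu\ge\int_\Om\phi_k\,d\mu-\frac1k\ge\eta\sum_i\mu(10B_i)-\frac1k\ge\eta\mu(S)-\frac1k.
\end{equation}

Next let $\gamma\colon C\to\Om$ be an $a$-fragment, and consider the Borel sets
\[
C_k:=\{t\in C\colon|C\cap(t-r,t+r)|\ge r\textrm{ for all }0<r<1/k\}.
\]
By the Lebesgue density theorem on the line, $|C\setminus C_k|$ decreases to $0$. We claim that
\[
|C_k\cap\gamma^{-1}(D_i)|\le\eta|\gamma^{-1}(2B_i)|\quad\textrm{for all }i.
\]
Indeed, $\gamma^{-1}(D_i)$ has diameter at most $\eta r_i$, by \eqref{eq:heavy} and the definition of an $a$-fragment. If it contains a point $t\in C_k$, then $C\cap(t-r_i,t+r_i)\subset\gamma^{-1}(2B_i)$, and so $|\gamma^{-1}(2B_i)|\ge r_i$. This proves the claim. Summing over $i$, we find that
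\begin{equation}\label{eq:negative mean}
\int_C\phi_k\circ\gamma\,dt\le|C\setminus C_k|\quad\textrm{for every $a$-fragment }\gamma\colon C\to\Om.
\end{equation}

By Lemma \ref{lem:Mazur} with $q=2$, suitable convex combinations $\widehat\phi_k$ of $\{\phi_i\}_{i\ge k}$ converge $\mu$-a.e. They are uniformly bounded, and they satisfy the final bounds in \eqref{eq:positive mean} and \eqref{eq:negative mean}. Let $P'$ be the Borel set of points of $S$ at which $\lim_k\widehat\phi_k$ exists and is positive. By \eqref{eq:positive mean} and dominated convergence, $\mu(P')>0$.

If $\gamma$ is an $a$-fragment, then so is its restriction to $C':=\gamma^{-1}(P')$. Applying \eqref{eq:negative mean} to this restriction and using dominated convergence, we get
\[
\int_{C'}\lim_{k\to\infty}\widehat\phi_k\circ\gamma\,dt\le0.
\]
The integrand is positive at every point of $C'$, so $|C'|=0$. Thus $P\cup P'$ is $a$-negligible, which contradicts the choice of $P$.
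\end{proof}

\section{Proof of the main theorem}\label{sec:main}

We prove Theorem \ref{thm:intro} in the following form, in which the exceptional set is arbitrary and appears as an error term.

\begin{theorem}\label{thm:general}
Let $1\le p<\infty$, and let $A\subset\Om$. Suppose that for every $x\in A$ we have $h_f(x)<\infty$, and \eqref{eq:densities} holds for some $Q(x)>1$ with $Q(x)\ge p$. Let $g\colon\Om\to[0,\infty]$ be a Borel function satisfying \eqref{eq:gradient bound} $\mu$-a.e.\ in $A$. Then for $p$-a.e.\ curve $\gamma$ in $\Om$,
\begin{equation}\label{eq:general}
d_Y(f(\gamma(0)),f(\gamma(\ell_\gamma)))\le\int_\gamma g\,ds+\Hc(f(\gamma\setminus A)).
\end{equation}
\end{theorem}

\begin{proof}
Only nonconstant curves need to be considered. The proof has three parts.

\medskip
\textbf{Part 1.} We show that $p$-a.e.\ curve $\gamma$ has the following property:
\begin{equation}\label{eq:condition N}
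\textrm{if }T\subset\gamma^{-1}(A)\textrm{ and }|T|=0,\textrm{ then }\Hc(f(\gamma(T)))=0.
\end{equation}

Suppose first that $\lip f\le1$ on $\gamma(T)$, and let $U\supset T$ be open in $[0,\ell_\gamma]$. Each $t\in T$ admits a radius $r\le\ell_\gamma$ with $I(t,r)\subset U$ and $L_f(\gamma(t),r)\le2r$. Then $\diam f(\gamma(I(t,r)))\le4|I(t,r)|$. Lemma \ref{lem:intervals} gives $\Hc(f(\gamma(T)))\le8|U|$, which is arbitrarily small. This case is thus settled for every curve.

Now let $x\in A$ with $\lip f(x)>1$. Write $Q=Q(x)$, and fix $H>h_f(x)$. There are arbitrarily small $r$ for which $s:=L_f(x,r)/H\le l_f(x,r)$ and $\lambda:=L_f(x,r)/r>1$. By continuity, $s\to0$ as $r\to0$. So by \eqref{eq:densities} there are constants $c(x),K(x)<\infty$ such that, for these $r$ when small enough and for every $1<q\le Q$,
\[
\lambda^q\mu(B(x,10r))\le c(x)(10\lambda r)^Q=c(x)(30H)^Q(s/3)^Q\le K(x)\,\nu(B(f(x),s/3)).
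\]
For $k\in\N$ put $q_k:=\max\{p,1+1/k\}$ and
\[
A_k:=\{x\in A\colon\lip f(x)>1,\ Q(x)\ge q_k,\ K(x)\le k\}.
\]
These sets cover $A\cap\{\lip f>1\}$. It therefore suffices to prove \eqref{eq:condition N} with a fixed $A_k$ in place of $A$.

Apply Lemma \ref{lem:stopping} to $A_k$ with $q=q_k$, $K=k$ and $\delta=1/i$, $i\in\N$. We obtain a sequence $\{\rho_i\}$ that is bounded in $L^{q_k}(\Om)$. By Lemma \ref{lem:Mazur}, convex combinations $\widehat\rho_i$ of its tails converge to a Borel function $\rho\ge0$ in $L^{q_k}(\Om)$, and hence in $L^p(\Om)$. By Lemma \ref{lem:Fuglede} we may assume that $p$-a.e.\ curve satisfies $\int_\gamma\rho\,ds<\infty$ and $\int_\gamma|\widehat\rho_i-\rho|\,ds\to0$. For such a curve and any nondegenerate compact interval $I\subset[0,\ell_\gamma]$, the conclusion of Lemma \ref{lem:stopping} applies to $\gamma|_I$ once $1/i\le|I|$. Thus
\[
\Hc(f(\gamma(I)\cap A_k))\le\lim_{i\to\infty}\int_I\widehat\rho_i\circ\gamma\,dt=\int_I\rho\circ\gamma\,dt.
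\]
A null set $T\subset\gamma^{-1}(A_k)$ can be covered by countably many nonoverlapping intervals $I$ of arbitrarily small total length. As $\rho\circ\gamma$ is integrable, \eqref{eq:condition N} follows.

\medskip
\textbf{Part 2.} We find a Borel set $N$ with $\mu(N)=0$ such that
\begin{equation}\label{eq:speed}
\{x\in A\setminus N\colon g(x)<a\}\ \textrm{ is $a$-negligible for every rational }a>0.
\end{equation}

Let $N$ be a Borel null set that contains the points of $A$ where \eqref{eq:gradient bound} fails, the exceptional set of Lemma \ref{lem:differentiation}, and the null sets given by Lemma \ref{lem:heavy} for all positive rational $a$ and $\eta$. Consider $x\in A\setminus N$ with $g(x)<a\le\lip f(x)$. By \eqref{eq:lip negligible} and Lemma \ref{lem:heavy}, it is enough to show that $x\in F(a,\eta)$ for some rational $\eta>0$.

Write $Q=Q(x)$. Since $40^QR(x)h_f(x)^{Q-1}J_f(x)<a^Q$, we can choose a rational $H>h_f(x)$ and real numbers
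\[
M>J_f(x),\qquad\alpha>\limsup_{r\to0}\frac{\mu(B(x,r))}{r^Q},\qquad0<\beta<\liminf_{r\to0}\frac{\nu(B(f(x),r))}{r^Q}
\]
such that $40^Q\alpha H^{Q-1}M<\beta a^Q$. Then
\[
\beta\left(\frac{a}{2H}\right)^Q>\frac{20^Q\alpha M}{H}\ge\frac{2\cdot10^Q\alpha M}{H},
\]
so there is $\eps>0$ with
\begin{equation}\label{eq:choice of eps}
\beta\left(\frac{a}{2H}\right)^Q-\eps\alpha5^Q\ge\frac{2\cdot10^Q\alpha M}{H}.
\end{equation}
Because $\lip f(x)\ge a$ and $h_f(x)<H$, there are arbitrarily small $r$ with $l_f(x,r)\ge ar/H$. For such an $r$, put
\[
s:=\frac{ar}{2H}\quad\textrm{and}\quad D:=f^{-1}(B(f(x),s)).
\]
Then $D\subset B(x,r)$ by \eqref{eq:preimage}, and $\diam f(D)\le ar/H$. If $r$ is small enough, Lemma \ref{lem:differentiation} and \eqref{eq:choice of eps} give
\[
M\mu(D)\ge\beta s^Q-\eps\alpha(5r)^Q\ge\frac{2M}{H}\alpha(10r)^Q\ge\frac{2M}{H}\mu(B(x,10r)).
\]
Thus $B(x,r)$ is $(a,1/H)$-heavy, and so $x\in F(a,1/H)$. This proves \eqref{eq:speed}.

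\medskip
\textbf{Part 3.} For $p$-a.e.\ curve $\gamma$, both \eqref{eq:condition N} and $|\gamma^{-1}(N)|=0$ hold. We prove \eqref{eq:general} for such a curve, and we may assume that $\int_\gamma g\,ds<\infty$. Put
\[
G:=g\circ\gamma,\qquad u(t):=d_Y(f(\gamma(t)),f(\gamma(0))),\qquad b:=u(\ell_\gamma).
\]
For $y\in[0,b]$, let $v(y)$ be the smallest $t$ with $u(t)=y$. The function $v$ is strictly increasing, so it has a finite derivative almost everywhere. For each interval $I$ we have $\int_{v^{-1}(I)}v'\,dy\le|I|$. By outer regularity the same holds for Borel sets, and therefore
\begin{equation}\label{eq:change of variables}
\int_0^bG(v(y))v'(y)\,dy\le\int_\gamma g\,ds.
\end{equation}
Let $\Sigma:=\{y\in[0,b]\colon\gamma(v(y))\in A\}$. The set $[0,b]\setminus\Sigma$ is contained in the image of $f(\gamma\setminus A)$ under the $1$-Lipschitz function $d_Y(\cdot,f(\gamma(0)))$. Hence
\[
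b\le|\Sigma|+\Hc(f(\gamma\setminus A)).
\]
In view of \eqref{eq:change of variables}, it remains to show that $G(v(y))v'(y)\ge1$ for a.e.\ $y\in\Sigma$.

By \eqref{eq:condition N}, $u$ maps null subsets of $\gamma^{-1}(A)$ to null sets. Since $u(v(y))=y$, it follows that for a.e.\ $y\in\Sigma$ we have $G(v(y))<\infty$ and $\gamma(v(y))\notin N$. If $v'(y)$ exists and $G(v(y))v'(y)<1$ at such a point, then for some rational $a>0$ the point $y$ belongs to
\[
\Sigma_a:=\{y\in\Sigma\colon\gamma(v(y))\notin N,\ G(v(y))<a,\ v'(y)<1/a\}.
\]
We show that $|\Sigma_a|=0$. Each $y\in\Sigma_a$ satisfies $|v(y')-v(y)|\le|y'-y|/a$ whenever $|y'-y|<1/m$, for some $m\in\N$. Sorting the points by $m$ and cutting into pieces of diameter less than $1/m$, we write $\Sigma_a$ as a countable union of sets $S$ on which $v$ is $1/a$-Lipschitz. For $t,t'\in v(S)$,
\[
d_Y(f(\gamma(t)),f(\gamma(t')))\ge|u(t)-u(t')|\ge a|t-t'|.
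\]
By continuity, the restriction of $\gamma$ to the closure of $v(S)$ is an $a$-fragment. Now \eqref{eq:speed} gives $|v(S)|=0$. Hence $S=u(v(S))$ is a null set, and the proof is complete.
\end{proof}

At points with $Q(x)=1$ absolute continuity can fail, by the examples of Beurling--Ahlfors \cite{BA}. For this case \cite[Theorem 4.1]{LZ1} gives a BV conclusion, assuming that $R\max\{h_f,1\}$ is bounded on $\{Q=1\}$. The following corollary shows that a bound on $R$ is enough. Its conclusion implies that $f$ is in the class $D^{\BV}(\Om;Y)$ of \cite{LZ1}, which is based on Martio's definition \cite{Ma}.

\begin{corollary}\label{cor:BV}
Let $A$ and $g$ be as in Theorem \ref{thm:general} with $p=1$, and assume that $g\in L^1(\Om)$. Let $K>0$, and let $A_0\subset\Om$ consist of points $x$ at which $h_f(x)<\infty$ and \eqref{eq:densities} holds with $Q(x)=1$ and $R(x)\le K$. Suppose that $\Hc(f(\gamma\setminus(A\cup A_0)))=0$ for $1$-a.e.\ curve. Then there is a bounded sequence $\{g_i\}$ in $L^1(\Om)$ such that
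\[
d_Y(f(\gamma(0)),f(\gamma(\ell_\gamma)))\le\liminf_{i\to\infty}\int_\gamma g_i\,ds\quad\textrm{for $1$-a.e.\ curve }\gamma.
\]
\end{corollary}
\begin{proof}
Fix $i\in\N$. If $x\in A_0$, then $l_f(x,r)>0$ for all $r$. So we can choose $\beta_x>0$, then $0<r_x\le1/i$, and then $0<s_x\le\min\{1,l_f(x,r_x)/5\}$, such that $B(x,2r_x)\subset\Om$, $B(f(x),s_x)\subset W$, and
\[
\mu(B(x,2r_x))\le4K\beta_xr_x,\qquad\nu(B(f(x),s_x))\ge\beta_xs_x.
\]
Select a countable set $A_1\subset A_0$ such that the balls $B(f(x),s_x)$, $x\in A_1$, are disjoint and their $5$-fold dilates cover $f(A_0)$. The function
\[
\rho_i:=\sum_{x\in A_1}\frac{10s_x}{r_x}\chi_{B(x,2r_x)}
\]
has integral at most $40K\nu(W)$. If $f(\gamma)$ meets $B(f(x),5s_x)$, then $\gamma$ meets $B(x,r_x)$ by \eqref{eq:preimage}. So \eqref{eq:interval} gives $\Hc(f(\gamma\cap A_0))\le\int_\gamma\rho_i\,ds$ whenever $\ell_\gamma\ge1/i$. By \eqref{eq:general} we can take $g_i:=g+\rho_i$.
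\end{proof}

\section{The exceptional set $E$}\label{sec:exceptional}

We now show that the error term in \eqref{eq:general} vanishes under Condition (2). For $p=1$, the following measure was introduced in \cite[Definition 5.1]{LZ1}.

\begin{definition}
For $1\le p<\infty$ and $E\subset X$, let
\[
\Hh^p(E):=\lim_{\delta\to0}\ \inf\left\{\sum_i\frac{\mu(B(x_i,2r_i))}{r_i^p}\colon E\subset\bigcup_iB(x_i,r_i),\ r_i\le\delta\right\},
\]
where the covers are countable.
\end{definition}

This is a metric outer measure, so all Borel sets are $\Hh^p$-measurable. The next lemma extends \cite[Lemma 3.5]{BKR} and \cite[Lemma 5.2]{LZ1}. Using a supremum of test functions instead of their sum makes doubling unnecessary also for $p>1$.

\begin{lemma}\label{lem:E}
Suppose that $E\subset\Om$ satisfies Condition (2) of Theorem \ref{thm:intro}. Then
\begin{equation}\label{eq:E condition}
\Hc(f(\gamma\cap E))=0\quad\textrm{for $p$-a.e.\ curve $\gamma$ in }\Om.
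\end{equation}
\end{lemma}
\begin{proof}
Countable sets have countable images, so by subadditivity we may assume that $\Hh^p(E)<\infty$. It suffices to show that for each $\delta>0$ the family
\[
\Gamma_\delta:=\{\gamma\colon\ell_\gamma\ge\delta,\ \Hc(f(\gamma\cap E))\ge\delta\}
\]
has zero $p$-modulus.

Fix $\eta>0$. Let $V_k$ be the set of $x$ for which there is $t>1/k$ with $B(x,t)\subset\Om$ and $\diam f(B(x,t))\le\eta$, and let $V_0:=\emptyset$. The sets $V_k$ are open and increase to $\Om$. So the sets $E_k:=E\cap V_k\setminus V_{k-1}$ satisfy $\sum_k\Hh^p(E_k)=\Hh^p(E)$. Cover each $E_k$ almost optimally by balls that meet it and have radii at most $\min\{\delta,1/(3k)\}$. Together these form a cover of $E$ by balls $B_i$ of radii $r_i\le\delta$ such that
\[
2B_i\subset\Om,\qquad\diam f(2B_i)\le\eta,\qquad\sum_i\frac{\mu(2B_i)}{r_i^p}\le\Hh^p(E)+1.
\]
Put $\rho:=\sup_i\chi_{2B_i}/r_i$, so that $\int_\Om\rho^p\,d\mu\le\Hh^p(E)+1$. Let $\gamma\in\Gamma_\delta$. If $\gamma(t)\in B_i$, then by \eqref{eq:interval} the interval $I=I(t,r_i)$ satisfies
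\[
\diam f(\gamma(I))\le\eta\le\eta\int_I\rho\circ\gamma\,dt.
\]
Lemma \ref{lem:intervals} yields $\delta\le2\eta\int_\gamma\rho\,ds$. Hence $\Mod_p(\Gamma_\delta)\le(2\eta/\delta)^p(\Hh^p(E)+1)$, and we let $\eta\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:intro}]
The first assertion follows from Theorem \ref{thm:general} with $A=\Om\setminus E$ and Lemma \ref{lem:E}. Assume now (3). On $\{Q>p\}$, Young's inequality gives
\[
\big(Rh_f^{Q-1}J_f\big)^{p/Q}\le\frac pQJ_f+\frac{Q-p}{Q}\big(Rh_f^{Q-1}\big)^{p/(Q-p)}.
\]
On $\{Q=p\}$, the left-hand side is a.e.\ at most a constant times $J_f$. By \eqref{eq:Jacobian}, there is therefore a Borel function $g\in L^p(\Om)$ satisfying \eqref{eq:gradient bound} a.e.\ in $\Om\setminus E$. Thus $f\in D^p(\Om;Y)$.
\end{proof}

\begin{remark}\label{rem:E}
The proof used Condition (2) only through \eqref{eq:E condition}. When $\mu(E)=0$, the latter is also necessary for $f\in D^p(\Om;Y)$: in that case $f\circ\gamma$ is absolutely continuous and $|\gamma^{-1}(E)|=0$ for $p$-a.e.\ curve. So if (1) and (3) hold and $\mu(E)=0$, then $f\in D^p(\Om;Y)$ if and only if \eqref{eq:E condition} holds.

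As for the codimension, let $1<p_0<p\le2$. By \cite[Theorem 1.3]{EKN}, which builds on \cite{KW}, there is a homeomorphism $f\notin N^{1,p}_{\loc}$ between compact planar sets with the following properties. The domain is Ahlfors $2$-regular, $H_f=1$ outside a set $E$ with $\mathcal H^{2-p_0}(E)<\infty$, and the target is Ahlfors $2$-regular off $f(E)$. Conditions (1) and (3) hold for this mapping, so $\Hh^p$ cannot be replaced by $\Hh^{p_0}$ in (2).
\end{remark}

\section{Examples and applications}\label{sec:examples}

We first derive the corollaries stated in the Introduction.

\begin{proof}[Proof of Corollary \ref{cor:Ahlfors}]
Let $\Om$ be a small ball about a given point, chosen so that $f(\Om)$ is bounded and the regularity constants are uniform near $\Om$ and $f(\Om)$. Then $\Om$ is separable, and \eqref{eq:densities} holds with $Q(x)=Q$ and bounded $R$. Restricting $f$ to $\Om$ does not increase $h_f$. For $p<Q$ we have $\Hh^p\le C\mathcal H^{Q-p}$ on subsets of $\Om$, and for $p=Q$ the set $E$ is countable. Since $h_f\in L^{p_Q}(\Om)$, Condition (3) holds, and Theorem \ref{thm:intro} applies.

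In $\R^n$ we apply the first assertion of Theorem \ref{thm:intro} with exponent $1$. The right-hand side of \eqref{eq:gradient bound} is in $L^p(\Om)$ by Young's inequality, so $f$ has a $1$-weak upper gradient $g\in L^p(\Om)$. By Lemma \ref{lem:Fuglede} and Fubini's theorem, $f$ is absolutely continuous on almost every line parallel to a coordinate axis, and its partial derivatives are bounded by $g$. Hence $f\in W^{1,p}(\Om;\R^n)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:plane}]
Given $w$, we equip the target with $d\nu=w\chi_{\Om'}\,d\mathcal L^2$. By lower semicontinuity, \eqref{eq:densities} holds everywhere with $Q=2$ and $R\le1/(w\circ f)$. So $Rh_f\in L^{p/(2-p)}(\Om)$, and we conclude as in the preceding proof.

Conversely, let $f\in W^{1,p}(\Om;\R^2)$. A planar homeomorphism with partial derivatives a.e.\ is differentiable a.e., by the theorem of Gehring--Lehto \cite{GL}. Let $G_0$ and $G_1$ be the Borel sets of points of differentiability where $\det Df=0$ and $\det Df\neq0$, respectively. The area formula holds on $G_0\cup G_1$, see \cite[3.1.8 and 3.2.5]{Fe}. In particular, $f(G_0)$ is a null set. Define $w_0$ on $\Om'$ by
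\[
w_0\circ f:=\frac{\Vert Df\Vert^p}{|\det Df|}\ \textrm{ on }G_1,\qquad w_0\circ f:=\infty\ \textrm{ on }G_0,
\]
and $w_0:=0$ elsewhere, where $\Vert\cdot\Vert$ is the operator norm. Then $\int_{\Om'}w_0\,d\mathcal L^2\le\int_\Om\Vert Df\Vert^p\,d\mathcal L^2<\infty$. By the Vitali--Carath\'eodory theorem, $1+w_0$ has an integrable lower semicontinuous majorant $w$. On $G_1$ we have $h_f=\Vert Df\Vert^2/|\det Df|$, so $h_f/(w\circ f)\le\Vert Df\Vert^{2-p}$ there. At a.e.\ point of $G_0$ this quotient is zero. Hence it belongs to $L^{p/(2-p)}(\Om)$.
\end{proof}

\begin{example}\label{ex:weights}
Let $(X,d,\mu_0)$ and $(Y,d_Y,\nu_0)$ be Ahlfors $Q$-regular, $Q>1$, and let $d\mu=w\,d\mu_0$ and $d\nu=w_Y\,d\nu_0$ with weights that are integrable on balls. Represent $w$ by the upper limit of its averages over small balls, and $w_Y$ by the lower limit. Then \eqref{eq:densities} holds wherever $w<\infty$ and $w_Y\circ f>0$, and $R\le Cw/(w_Y\circ f)$. For $p=1$, Condition (3) therefore follows from
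\[
\left(\frac{w^Q}{w_Y\circ f}\right)^{1/(Q-1)}h_f\in L^1(\Om\setminus E,\mu_0).
\]
The weighted corollary in \cite{LZ1} has $\max\{h_f,1\}^{Q/(Q-1)}$ in place of $h_f$, and it also requires $w$ to be locally bounded away from zero.

As an illustration, take $f(x_1,x_2)=(x_1,|x_2|^{b-1}x_2)$ on $(-1,1)^2$, with $b>1$. This is the test case in \cite[Section 6]{LZ1}, where power weights give $f\in W^{1,1}$ for $b<3$. Here $h_f$ is comparable to $|x_2|^{1-b}$. With $w(y)=|y_2|^{1/b-1}$ the quotient $h_f/(w\circ f)$ is essentially bounded, so Corollary \ref{cor:plane} gives $f\in W^{1,2}$ for every $b>1$.
\end{example}

The next two examples prove Theorem \ref{thm:sharp}. Both use the identity
\begin{equation}\label{eq:exponent identity}
1+\frac{Q(p-1)}{Q-p}=p_Q,\qquad1\le p<Q.
\end{equation}

\begin{example}\label{ex:Euclidean}
Let $Q=n\ge2$ and $1\le p<n$. Put $\Lambda_k:=e^{nk}$. By the assumption on $\Phi$, we can choose a decreasing sequence $\tau_k\in(0,1)$ with
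\[
\tau_k^{p_Q}\,\Phi(8\Lambda_k^2/\tau_k)\le1.
\]
Let $t_k:=k+\frac{p-1}{n-p}\log(1/\tau_k)$. The intervals $I_k:=[t_k,t_k+\tau_k]$, $k\ge1$, are disjoint. Define $v$ and $\psi$ on $[0,\infty)$ by $v(0)=\psi(0)=0$ and
\[
v'(t)=\frac{1}{(1+t)^2}+\sum_k\frac{1}{\tau_k}\chi_{I_k}(t),\qquad\psi'(t)=\sum_k\frac{\Lambda_k}{\tau_k}\chi_{I_k}(t).
\]
Let $\mathcal R_\theta$ be the rotation through the angle $\theta$ in the first two coordinates. Set $f(0):=0$ and
\[
f(e^{-t}\omega):=e^{-v(t)}\mathcal R_{\psi(t)}\omega,\qquad t>0,\ \omega\in S^{n-1}.
\]
As $v$ increases to infinity, $f$ is a homeomorphism of the unit ball. Away from the origin it is piecewise smooth and locally bi-Lipschitz, so $H_f$ is finite there.

The coordinates $(t,\omega)$ are conformal. In them, $f$ is a stretching by the factor $v'$ in the first variable, followed by a shear of size at most $\psi'/v'$. So almost everywhere
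\[
H_f\le\max\{v',1/v'\}(1+\psi'/v')^2.
\]
This is at most $8\Lambda_k^2/\tau_k$ for $t\in I_k$, and at most $(1+t)^2$ for all other $t$. The volume element is $e^{-nt}\,dt\,d\omega$, and $\tau_ke^{-nt_k}=e^{-nk}\tau_k^{p_Q}$ by \eqref{eq:exponent identity}. Since $\Phi$ grows at most polynomially,
\[
\int_{B(0,1)}\Phi(H_f)\,d\mathcal L^n\le C\int_0^\infty\Phi((1+t)^2)e^{-nt}\,dt+C\sum_ke^{-nk}<\infty.
\]
On the other hand, for $t\in I_k$ we have $v(t)\le k+1$ and
\[
\Vert Df\Vert\ge e^{t-v(t)}\frac{\Lambda_k}{\tau_k}(\omega_1^2+\omega_2^2)^{1/2}.
\]
The integral of $\Vert Df\Vert^p$ over the shell $\{t\in I_k\}$ is therefore at least
\[
c\,e^{-(n-p)t_k}e^{-pk}\Lambda_k^p\tau_k^{1-p}=c\,e^{-nk}\Lambda_k^p\ge c,
\]
where $c=c(n,p)>0$. The shells shrink to the origin, and so $f\notin W^{1,p}_{\loc}$.
\end{example}

\begin{example}\label{ex:general Q}
Let $Q>1$ and $1\le p\le Q$. Fix a compact Ahlfors $(Q-1)$-regular space $(Z,d_Z,\mu_Z)$ of diameter and mass $1$, for instance $\{0,1\}^\N$ with a suitable ultrametric. For $0<\delta\le1$, equip $P_\delta:=[0,\delta^{1-Q}]\times Z$ with the measure $\mathcal L^1\times\delta^{Q-1}\mu_Z$ and the metric
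\[
\max\Big\{\min\big\{|t-t'|,\ \delta^{1-1/Q}|t-t'|^{1/Q}\big\},\ \delta\,d_Z(z,z')\Big\}.
\]
The minimum equals $|t-t'|$ when $|t-t'|\le\delta$. The space $P_\delta$ has diameter and mass $1$. Considering the radii $r\le\delta$ and $r>\delta$ separately, we see that it is Ahlfors $Q$-regular with a constant independent of $\delta$.

From a sequence $\{\delta_i\}_{i\ge1}$ we build a compact Ahlfors $Q$-regular space as follows. Its $i$th piece is $P_{\delta_i}$, with the metric multiplied by $2^{-i}$ and the measure by $2^{-iQ}$. We add one further point $o$, and we let each point of the $i$th piece be at distance $2^{-i}$ from $o$ and from all points of later pieces. Let $X$ be the space with all $\delta_i=1$. Let $Y$ be the space with $\delta_i=1$ for odd $i$ and $\delta_{2k}=\eps_k$, where $\eps_k^{1-Q}=2^{6kQ}$.

We next choose numbers $\tau_k\in(0,1]$ and positive integers $m_k$ with $m_{k+1}\ge m_k+2$ such that
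\begin{equation}\label{eq:parameters}
2^{-Qm_k}\tau_k\Phi(\eps_k^{-Q}/\tau_k)\le2^{-k}\quad\textrm{and}\quad2^{-(Q-p)m_k}\tau_k^{1-p}\ge2^{-4kQ}.
\end{equation}
If $p=Q$, we take $\tau_k=1$ and $m_k$ large. If $p<Q$, we take a decreasing sequence with $\tau_k^{p_Q}\Phi(\eps_k^{-Q}/\tau_k)\le2^{-k}$ and put
\[
m_k:=\Big\lceil3k+\frac{p-1}{Q-p}\log_2\frac{1}{\tau_k}\Big\rceil.
\]
Then \eqref{eq:parameters} follows from \eqref{eq:exponent identity}.

Let $\varphi_k\colon[0,1]\to[0,\eps_k^{1-Q}]$ be the increasing homeomorphism with slope $\eps_k$ on $[\tau_k,1]$ and a constant slope $\kappa_k$ on $[0,\tau_k]$. Then $\frac12\eps_k^{1-Q}\le\kappa_k\tau_k\le\eps_k^{1-Q}$. Let $f$ map piece $m_k$ of $X$ onto piece $2k$ of $Y$ by $(t,z)\mapsto(\varphi_k(t),z)$. Let it map the remaining pieces of $X$ bijectively onto the odd pieces of $Y$ by similarities, and set $f(o):=o$. Then $f$ is a homeomorphism.

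On the part $\{t\le\tau_k\}$ of piece $m_k$ we have $H_f\le\kappa_k/\eps_k\le\eps_k^{-Q}/\tau_k$. Near every other point of $X\setminus\{o\}$, the mapping is a similarity and $H_f\le1$. By \eqref{eq:parameters},
\[
\int_X\Phi(H_f)\,d\mu\le\Phi(1)\mu(X)+\sum_k2^{-k}<\infty.
\]
Let $g$ be an upper gradient of $f$ in a neighborhood of $o$, and let $k$ be large. Testing on short subsegments shows that $g\ge2^{m_k-2k}\kappa_k$ a.e.\ on each segment $[0,\tau_k]\times\{z\}$ of piece $m_k$. By Fubini's theorem and \eqref{eq:parameters}, the integral of $g^p$ over this piece is at least
\[
2^{-Qm_k}\tau_k\big(2^{m_k-2k}\kappa_k\big)^p\ge2^{-p}\,2^{-2kp}\,\eps_k^{p(1-Q)}\,2^{-4kQ}\ge2^{-p}.
\]
Summing over $k$, we see that $g\notin L^p$. Hence $f\notin N^{1,p}_{\loc}(X;Y)$.
\end{example}

\begin{thebibliography}{99}

\bibitem{BKR} Z. Balogh, P. Koskela, and S. Rogovin,
\textit{Absolute continuity of quasiconformal mappings on curves},
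Geom. Funct. Anal. 17 (2007), 645--664.

\bibitem{Ba} D. Bate,
\textit{Structure of measures in Lipschitz differentiability spaces},
J. Amer. Math. Soc. 28 (2015), 421--482.

\bibitem{BES} D. Bate, S. Eriksson-Bique, and E. Soultanis,
\textit{Fragment-wise differentiable structures},
arXiv:2402.11284.

\bibitem{BA} A. Beurling and L. Ahlfors,
\textit{The boundary correspondence under quasiconformal mappings},
Acta Math. 96 (1956), 125--142.

\bibitem{EKN} B. Esmayli, P. Koskela, and K. Nguyen,
\textit{Exceptional sets for quasiconformal mappings in general metric spaces II},
arXiv:2603.29769.

\bibitem{Fe} H. Federer,
\textit{Geometric measure theory},
Springer-Verlag, New York, 1969.

\bibitem{Ge} F. W. Gehring,
\textit{Rings and quasiconformal mappings in space},
Trans. Amer. Math. Soc. 103 (1962), 353--393.

\bibitem{GL} F. W. Gehring and O. Lehto,
\textit{On the total differentiability of functions of a complex variable},
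Ann. Acad. Sci. Fenn. Ser. A I 272 (1959), 9 pp.

\bibitem{HK} J. Heinonen and P. Koskela,
\textit{Definitions of quasiconformality},
Invent. Math. 120 (1995), 61--79.

\bibitem{HKST} J. Heinonen, P. Koskela, N. Shanmugalingam, and J. Tyson,
\textit{Sobolev spaces on metric measure spaces},
New Mathematical Monographs 27, Cambridge University Press, Cambridge, 2015.

\bibitem{KaKo} S. Kallunki and P. Koskela,
\textit{Exceptional sets for the definition of quasiconformality},
Amer. J. Math. 122 (2000), 735--743.

\bibitem{KaMa} S. Kallunki and O. Martio,
\textit{ACL homeomorphisms and linear dilatation},
Proc. Amer. Math. Soc. 130 (2002), 1073--1078.

\bibitem{KoRo} P. Koskela and S. Rogovin,
\textit{Linear dilatation and absolute continuity},
Ann. Acad. Sci. Fenn. Math. 30 (2005), 385--392.

\bibitem{KW} P. Koskela and K. Wildrick,
\textit{Exceptional sets for the definition of quasiconformal mappings in metric spaces},
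Int. Math. Res. Not. IMRN 2008, Art. ID rnn020.

\bibitem{La} P. Lahti,
\textit{Quasiconformal, Lipschitz, and BV mappings in metric spaces},
arXiv:2204.12854.

\bibitem{LZ1} P. Lahti and X. Zhou,
\textit{Quasiconformal and Sobolev mappings in non-Ahlfors regular metric spaces},
arXiv:2106.03602.

\bibitem{LZ2} P. Lahti and X. Zhou,
\textit{Metric quasiconformality and Sobolev regularity in non-Ahlfors regular spaces},
Anal. Geom. Metr. Spaces 12 (2024), Paper No. 20240001; arXiv:2109.01260.

\bibitem{Ma} O. Martio,
\textit{The space of functions of bounded variation on curves in metric measure spaces},
Conform. Geom. Dyn. 20 (2016), 81--96.

\bibitem{NTV} F. Nazarov, S. Treil, and A. Volberg,
\textit{Weak type estimates and Cotlar inequalities for Calder\'on--Zygmund operators on nonhomogeneous spaces},
Internat. Math. Res. Notices 1998, no. 9, 463--487.

\bibitem{Wi} M. Williams,
\textit{Dilatation, pointwise Lipschitz constants, and condition $N$ on curves},
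Michigan Math. J. 63 (2014), 687--700.

\end{thebibliography}
\end{document}
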